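# Erasures Combine Worst, Even with Quantum Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given the conditional entropies of two independent bits, the conditional entropy of their sum is largest when the side information comes from an erasure channel. Hirche and Reeb conjectured that this classical fact remains true for quantum side information. We prove their conjecture, determine all cases of equality, and strengthen it by a term involving the minimum mean squared error (MMSE) of estimating each bit. The proof compares a quantum observation with a classical one through a least-squares problem. The comparison extends to arbitrary codes. As an application, we lower bound the blocklength of polar codes over classical-quantum channels.

## I. Introduction

Bounds on information combining control the uncertainty in a sum of two bits by the uncertainty in each of them. Let $(X_1,B_1)$ and $(X_2,B_2)$ be independent, where $X_i\in\{0,1\}$, and let $H_i\triangleq H(X_i|B_i)$, measured in bits. When $B_1$ and $B_2$ are classical,

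$$H(X_1\oplus X_2|B_1B_2)\ge h\big(h^{-1}(H_1)*h^{-1}(H_2)\big),\tag{1}$$

$$H(X_1\oplus X_2|B_1B_2)\le H_1+H_2-H_1H_2.\tag{2}$$

Here $h$ is the binary entropy, $h^{-1}$ takes values in $[0,\frac12]$, and $p*q\triangleq p+q-2pq$. The lower bound is Mrs. Gerber's Lemma [1]. The upper bound [2], [3] is attained by erasure channels.

The classical proofs condition on the values of $B_1$ and $B_2$, which is not possible for quantum systems. Hirche and Reeb [4] showed that (1) can in fact fail in the quantum case, and proved a weaker lower bound. They conjectured a sharp replacement for (1), and they conjectured that (2) holds unchanged [4, Conjectures VII.1 and VII.2]. Sharp combining results were later found for the Rényi entropy of order two [5]. A related comparison of pure-state channels with erasure channels appears in [6, Lemma S2]. We know of no earlier proof of (2) for general quantum side information, and this paper gives one. We do not settle the conjecture on the lower bound.

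Our starting point is an idea of Ordentlich and Shayevitz [7]. They expand $h$ around $\frac12$, dominate the even moments of the posterior bias by the second one, and thereby bound an entropy by a least-squares estimation cost. Such a cost still makes sense when there is no posterior distribution, and it can be bounded by exhibiting an estimator.

A bit $X$ with side information $B$ is a state $\sum_x|x\rangle\langle x|\otimes\rho_x$, where $\rho_0,\rho_1\ge0$ and $\operatorname{tr}(\rho_0+\rho_1)=1$. The bit need not be uniform. Systems are finite-dimensional, except in Remark 1. Set

$$\sigma\triangleq\rho_0+\rho_1,\qquad \delta\triangleq\rho_0-\rho_1,$$

and restrict $B$ to the support of $\sigma$. Then $\sigma>0$, $\operatorname{tr}\sigma=1$ and $-\sigma\le\delta\le\sigma$. We call any such pair $(\sigma,\delta)$ a *source*. It is an *erasure source* if $B$ is an orthogonal sum of three subspaces, possibly zero, with respect to which

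$$\rho_0=\eta_0\oplus0\oplus\eta_e,\qquad \rho_1=0\oplus\eta_1\oplus\eta_e.$$

For $A\ge 0$, $\lambda\in[0,1]$ and an arbitrary matrix $Z$, write

$$\|Z\|_{A,\lambda}^2\triangleq\lambda\operatorname{tr}(Z^*AZ)+(1-\lambda)\operatorname{tr}(ZAZ^*).$$

We define the MMSE by averaging over these operator orderings:

$$\mathrm{MMSE}(X|B)\triangleq\int_0^1\min_Z\sum_{x\in\{0,1\}}\|Z-xI\|^2_{\rho_x,\lambda}\,d\lambda.\tag{3}$$

For classical $B$ this equals $\mathbb E\operatorname{Var}(X|B)$. The integrand at $\lambda=\frac12$ is Personick's estimation error [8]. We prove the following sharpened form of the conjecture.

**Theorem 1.** *Let $(X_1,B_1)$ and $(X_2,B_2)$ be independent bits with quantum side information. Let $H_i=H(X_i|B_i)$ and $M_i=\mathrm{MMSE}(X_i|B_i)$. Then $H_i\ge4M_i$, and*

$$H(X_1\oplus X_2|B_1B_2)\le H_1+H_2-H_1H_2-\frac{(H_1-4M_1)(H_2-4M_2)}{2\ln2-1}.\tag{4}$$

*In particular (2) holds, with equality if and only if at least one of the two sources is an erasure source.*

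For classical side information, $H_i\ge4M_i$ is the noiseless case of [7, Lemma 1]. The improvement over (2) is thus proportional to the product of the two gaps in that inequality.

Section II proves a least-squares inequality and deduces Theorem 1 from it. Section III extends the result to vectors with arbitrary dependence. Section IV evaluates the bound on two examples, and Section V applies it to polar codes.

## II. Proofs

We attach a classical random variable $T$ to each source, and show that replacing the sources by these variables preserves $H_1$ and $H_2$ and can only increase the entropy of the sum. The variable $T$ is known from earlier work. The new step is the comparison, in Lemmas 1 and 3.

For $A>0$ and Hermitian $K$, define

$$\gamma_A(K)\triangleq\int_0^1\max_Z\Big\{2\operatorname{Re}\operatorname{tr}(Z^*K)-\|Z\|^2_{A,\lambda}\Big\}\,d\lambda.\tag{5}$$

In an eigenbasis of $A$, with eigenvalues $\alpha_k$, the maximization can be done entry by entry. This gives

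$$\gamma_A(K)=\sum_{k,l}\int_0^1\frac{|K_{kl}|^2\,d\lambda}{\lambda\alpha_k+(1-\lambda)\alpha_l}=\operatorname{tr}\big(K\,L_A(K)\big),\tag{6}$$

where $L_A(K)\triangleq\frac{d}{d\varepsilon}\ln(A+\varepsilon K)\big|_{\varepsilon=0}$. Thus $\gamma$ is the Bogoliubov–Kubo–Mori metric, in a standard integral form (see, e.g., [9]). Note that $L_A(A)=I$. Substituting $(I-Z)/2$ for $Z$ in (3) shows that

$$4\,\mathrm{MMSE}(X|B)=1-\gamma_\sigma(\delta).\tag{7}$$

**Lemma 1.** *Let $\tau,\Delta$ be Hermitian matrices on a system $R$, and let $S>0$ and $\delta$ be Hermitian matrices on $B$. Choose a basis $\{d_j\}$ of $B$ with*

$$d_j^*Sd_k=\mathbf 1\{j=k\},\qquad \delta d_j=t_jSd_j.\tag{8}$$

*Suppose that $A_j\triangleq\tau+t_j\Delta>0$ for every $j$. Then $\omega\triangleq\tau\otimes S+\Delta\otimes\delta>0$, and*

$$\gamma_\omega(\tau\otimes I)\ge\sum_j\|d_j\|^2\,\gamma_{A_j}(\tau),$$

*with equality if $R$ is one-dimensional.*

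**Proof.** A basis satisfying (8) is obtained by applying $S^{-1/2}$ to an orthonormal eigenbasis of $S^{-1/2}\delta S^{-1/2}$. It need not be orthogonal. By (8),

$$(I\otimes d_j^*)\,\omega\,(I\otimes d_k)=\mathbf 1\{j=k\}\,A_j.\tag{9}$$

Hence $\omega$ is congruent to $\bigoplus_jA_j$, and is positive definite.

In the maximization (5), consider only estimators of the form

$$Z=\sum_jZ_j\otimes d_jd_j^*.$$

By (9), the cross terms vanish in both operator orderings:

$$Z^*\omega Z=\sum_jZ_j^*A_jZ_j\otimes d_jd_j^*,\qquad Z\omega Z^*=\sum_jZ_jA_jZ_j^*\otimes d_jd_j^*.$$

Taking traces, we obtain

$$2\operatorname{Re}\operatorname{tr}\big(Z^*(\tau\otimes I)\big)-\|Z\|^2_{\omega,\lambda}=\sum_j\|d_j\|^2\Big(2\operatorname{Re}\operatorname{tr}(Z_j^*\tau)-\|Z_j\|^2_{A_j,\lambda}\Big).$$

The inequality follows by maximizing over each $Z_j$ and integrating over $\lambda$.

If $R$ is one-dimensional, (9) gives $\omega^{-1}=\sum_jd_jd_j^*/A_j$. Both sides then equal $\tau^2\operatorname{tr}\omega^{-1}$. ∎

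We next introduce $T$, which plays the role of the posterior bias. Up to a change of variables, its law is the Riemann–Stieltjes distribution of Liu, Hirche and Cheng [10], which builds on [11], [12]. The identity (11) below is a version of the trace formulas in [10], [13]. We include a short proof. As usual, $(\cdot)_+$ denotes the positive part.

**Lemma 2.** *For every source $(\sigma,\delta)$ there is a random variable $T\in[-1,1]$, unique in law, such that*

$$\mathbb E(T-r)_+=\operatorname{tr}(\delta-r\sigma)_+\qquad\text{for all }r\in\mathbb R.\tag{10}$$

*We call $T$ the bias of the source. Its mean is $\operatorname{tr}\delta$, and $-T$ is the bias of $(\sigma,-\delta)$. If $t_j(s)$ are the eigenvalues of $(\sigma+sI)^{-1}\delta$, then for every continuous $g\ge0$ on $[-1,1]$ with $g(0)=0$,*

$$\int_0^\infty\sum_jg\big(t_j(s)\big)\,ds=\mathbb E\int_0^\infty g\Big(\frac T{1+s}\Big)\,ds.\tag{11}$$

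**Proof.** The right side of (10) equals $\max_{0\le P\le I}\operatorname{tr}P(\delta-r\sigma)$, so it is convex in $r$. It vanishes for $r\ge1$ and equals $\operatorname{tr}\delta-r$ for $r\le-1$. Its distributional second derivative is therefore a probability measure on $[-1,1]$, and this is the unique law satisfying (10). Taking $r=-1$ gives $\mathbb ET=\operatorname{tr}\delta$. Subtracting $\mathbb E(T-r)=\operatorname{tr}(\delta-r\sigma)$ from (10) gives the claim about $-T$.

Fix $r>0$. By Sylvester's law of inertia, the number of $j$ with $t_j(s)>r$ equals the number of eigenvalues of $\delta-r\sigma$ that exceed $rs$. Hence

$$\int_0^\infty\#\{j:t_j(s)>r\}\,ds=\frac{\operatorname{tr}(\delta-r\sigma)_+}{r}=\mathbb E\int_0^\infty\mathbf 1\Big\{\frac T{1+s}>r\Big\}\,ds.$$

The same argument applies to $-\delta$. The two sides of (11) thus integrate $g$ against measures on $[-1,1]\setminus\{0\}$ that are finite and equal on every $(r,1]$ and every $[-1,-r)$. These measures coincide. ∎

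To pass from squared error to entropy, define, for $A>0$ and $A+K\ge0$,

$$\Phi(A,K)\triangleq\operatorname{tr}\big[(A+K)\big(\ln(A+K)-\ln A\big)\big]-\operatorname{tr}K.$$

This function is continuous, convex in $K$, and satisfies $\Phi(cA,cK)=c\,\Phi(A,K)$ for $c>0$. For small $K$ it equals $\frac12\gamma_A(K)+O(\|K\|^3)$, locally uniformly in $A>0$. Its scalar version is $\varphi(t)\triangleq(1+t)\ln(1+t)-t$.

**Lemma 3.** *Let $(\tau,\Delta)$ be a source on $R$, and let $(\sigma,\delta)$ be a source on $B$ with bias $T$. Then*

$$\Phi(\tau\otimes\sigma,\Delta\otimes\delta)\ge\mathbb E\,\Phi(\tau,T\Delta),\tag{12}$$

*with equality if $R$ is one-dimensional.*

**Proof.** By continuity, we may replace $\Delta$ by $c\Delta$ with $0<c<1$. We thus assume that $\tau+t\Delta>0$ for all $|t|\le1$. For $s\ge0$ let

$$\sigma_s\triangleq\sigma+sI,\qquad\omega_s\triangleq\tau\otimes\sigma_s+\Delta\otimes\delta.$$

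Let $d_j=d_j(s)$ and $t_j=t_j(s)$ satisfy (8) with $S=\sigma_s$. Since $|t_j|\le1$, Lemma 1 applies. Also, (8) gives $\sigma_s^{-1}=\sum_jd_jd_j^*$. Define

$$\ell(t)\triangleq\operatorname{tr}\big[\tau\big(\ln\tau-\ln(\tau+t\Delta)\big)\big],$$

$$u(s)\triangleq\operatorname{tr}\big[(\tau\otimes I)\big(\ln(\tau\otimes\sigma_s)-\ln\omega_s\big)\big],\qquad v(s)\triangleq\sum_j\ell\big(t_j(s)\big).$$

We first show that $u\ge v$. By (6) and $\operatorname{tr}\tau=1$,

$$u'(s)=\operatorname{tr}\sigma_s^{-1}-\gamma_{\omega_s}(\tau\otimes I)=\sum_j\|d_j\|^2-\gamma_{\omega_s}(\tau\otimes I).\tag{13}$$

To differentiate $v$, note that for every integer $m\ge1$,

$$\frac d{ds}\operatorname{tr}(\sigma_s^{-1}\delta)^m=-m\operatorname{tr}\big[(\sigma_s^{-1}\delta)^m\sigma_s^{-1}\big]=-\sum_jm\,t_j^m\|d_j\|^2.$$

Approximating $\ell$ by polynomials in $C^1[-1,1]$ therefore gives $v'=-\sum_jt_j\ell'(t_j)\|d_j\|^2$. With $A_j=\tau+t_j\Delta$, we have

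$$-t_j\ell'(t_j)=\operatorname{tr}\big(\tau L_{A_j}(A_j-\tau)\big)=1-\gamma_{A_j}(\tau),$$

and so

$$v'(s)=\sum_j\|d_j\|^2-\sum_j\|d_j\|^2\gamma_{A_j}(\tau).\tag{14}$$

By (13), (14) and Lemma 1, $u'\le v'$. As $s\to\infty$, we have $v(s)\to0$ because $t_j(s)\to0$. We also have $u(s)\to0$, as is seen by dividing the arguments of both logarithms by $s$. Consequently,

$$u(s)\ge v(s)\qquad\text{for all }s\ge0.\tag{15}$$

We now integrate a second time. Let

$$F(s)\triangleq\Phi(\tau\otimes\sigma_s,\Delta\otimes\delta),\qquad\psi(t)\triangleq\Phi(\tau,t\Delta),\qquad g(t)\triangleq t\psi'(t)-\psi(t).$$

Since $\psi$ is convex and $\psi(0)=0$, we have $g\ge0$ and $g(0)=0$. From $\psi'(t)=\operatorname{tr}[\Delta(\ln(\tau+t\Delta)-\ln\tau)]$ we get $g(t)=\ell(t)+t\operatorname{tr}\Delta$. Differentiating $F$ and applying (15),

$$-F'(s)=u(s)+\operatorname{tr}\Delta\cdot\operatorname{tr}(\sigma_s^{-1}\delta)\ge\sum_jg\big(t_j(s)\big).$$

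Moreover, $F(s)=s\,\Phi\big(\tau\otimes(I+\sigma/s),\Delta\otimes\delta/s\big)=O(1/s)$. Lemma 2 thus yields

$$F(0)\ge\int_0^\infty\sum_jg\big(t_j(s)\big)\,ds=\mathbb E\int_0^\infty g\Big(\frac T{1+s}\Big)\,ds=\mathbb E\,\psi(T).$$

The last equality holds because $(1+s)\psi\big(T/(1+s)\big)$ has derivative $-g\big(T/(1+s)\big)$ and tends to zero. This proves (12). The only inequality used was Lemma 1, which is an equality when $R$ is one-dimensional. ∎

It remains to apply the Taylor expansion of $h$, as in [7]. Moment expansions of this kind have also been used for classical information combining [14].

**Proof of Theorem 1.** For any source, $\rho_x=(\sigma+(-1)^x\delta)/2$ and the definition of conditional entropy give

$$1-H(X|B)=\frac{\Phi(\sigma,\delta)+\Phi(\sigma,-\delta)}{2\ln2}.\tag{16}$$

The equality case of Lemma 3, with $(\tau,\Delta)=(1,z)$, reads

$$\Phi(\sigma,z\delta)=\mathbb E\,\varphi(zT),\qquad|z|\le1.\tag{17}$$

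This is a form of Frenkel's formula [11]. Take $z=\pm1$ in (17) and use (16). Then compare second derivatives at $z=0$ and use (7). The results are

$$H(X|B)=\mathbb E\,h\Big(\frac{1+T}2\Big),\qquad4\,\mathrm{MMSE}(X|B)=1-\mathbb ET^2.\tag{18}$$

Let $T_1,T_2$ be independent biases of the two given sources $(\sigma_i,\delta_i)$. The bit $X_1\oplus X_2$ with side information $B_1B_2$ is the source $(\sigma_1\otimes\sigma_2,\delta_1\otimes\delta_2)$. Lemma 3 followed by (17) gives

$$\Phi(\sigma_1\otimes\sigma_2,\pm\delta_1\otimes\delta_2)\ge\mathbb E\,\Phi(\sigma_1,\pm T_2\delta_1)=\mathbb E\,\varphi(\pm T_1T_2).$$

Hence, by (16),

$$H(X_1\oplus X_2|B_1B_2)\le\mathbb E\,h\Big(\frac{1+T_1T_2}2\Big).\tag{19}$$

For $|t|\le1$ we have

$$1-h\Big(\frac{1+t}2\Big)=\sum_{k\ge1}c_kt^{2k},\qquad c_k=\frac1{2k(2k-1)\ln2},\qquad\sum_{k\ge1}c_k=1.$$

The sequences $a_k\triangleq\mathbb ET_1^{2k}$ and $b_k\triangleq\mathbb ET_2^{2k}$ are nonincreasing. By (18), their weighted averages are $a\triangleq\sum_kc_ka_k=1-H_1$ and $b\triangleq\sum_kc_kb_k=1-H_2$, and

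$$H_1-4M_1=a_1-a\ge0,\qquad H_2-4M_2=b_1-b\ge0.$$

Apply (19), and then Chebyshev's sum inequality to the terms with $k\ge2$:

$$\begin{aligned}1-H(X_1\oplus X_2|B_1B_2)&\ge\sum_kc_ka_kb_k\\&\ge c_1a_1b_1+\frac{(a-c_1a_1)(b-c_1b_1)}{1-c_1}\\&=ab+\frac{c_1}{1-c_1}(a_1-a)(b_1-b).\end{aligned}\tag{20}$$

Since $c_1/(1-c_1)=1/(2\ln2-1)$, this is (4).

We turn to equality in (2). If the first source is an erasure source, its erasure probability is $H_1$. Conditioning on its three blocks gives $H(X_1\oplus X_2|B_1B_2)=H_1+(1-H_1)H_2$. The same argument applies to the second source.

Conversely, suppose that (2) is an equality. By (4), one of the sources, say $(\sigma,\delta)$, has $H_i=4M_i$. Its even moments are then all equal, so $T\in\{-1,0,1\}$ almost surely. By (10),

$$\operatorname{tr}(\delta-r\sigma)_+=(1-r)\Pr(T=1),\qquad0\le r\le1.$$

Let $P$ project onto the positive eigenspace of $\delta-\sigma/2$. The affine function $\operatorname{tr}P(\delta-r\sigma)$ is at most the one displayed, and they agree at $r=\frac12$. They therefore agree on $[0,1]$.

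At $r=1$ we get $\operatorname{tr}P(\sigma-\delta)=0$, so $\delta P=\sigma P$. Then $\sigma P=2(\delta-\sigma/2)P$ is Hermitian, so $P$ commutes with both $\sigma$ and $\delta$. At $r=0$ we get $\operatorname{tr}P\delta=\operatorname{tr}\delta_+$, so $\delta\le0$ on the range of $I-P$.

In the same way, $-\delta$ yields a projection $Q$ commuting with $\sigma$ and $\delta$, such that $\delta Q=-\sigma Q$ and $\delta\ge0$ on the range of $I-Q$. From $P\sigma Q=P\delta Q=-P\sigma Q$ and $\sigma>0$ we get $PQ=0$. Thus $\rho_1$ vanishes on the range of $P$, $\rho_0$ vanishes on the range of $Q$, and $\rho_0=\rho_1$ on the remaining block. This is an erasure source. ∎

**Remark 1.** Inequality (2) also holds on separable Hilbert spaces. Apply to each $B_i$ the channel that keeps the first $m$ basis vectors and sends the rest to a fixed state. Each quantity $1-H(X|B)$ is a relative entropy. Data processing and lower semicontinuity show that all three entropies in (2) converge to their original values as $m\to\infty$.

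## III. Extensions

Two consequences of Theorem 1 are immediate. For independent sources, induction and the chain rule give, respectively,

$$H(X_1\oplus\dots\oplus X_n|B_1\cdots B_n)\le1-\prod_{i=1}^n(1-H_i),$$

$$H(X_2|X_1\oplus X_2,B_1B_2)\ge H_1H_2.$$

Lemma 3 also handles dependent bits. Let $W$ be a channel that maps $x\in\{0,1\}$ to a quantum state $W_x$. With a uniform input it defines the source

$$\sigma=\tfrac12(W_0+W_1),\qquad\delta=\tfrac12(W_0-W_1).$$

Let $C\triangleq1-H(X|B)$ for this source, and let $\nu$ be the law of its bias $T$. Since $\mathbb ET=0$, we can define a classical channel with output in $[-1,1]$ by

$$W^{\mathrm c}(dt|x)\triangleq\big(1+(-1)^xt\big)\,\nu(dt).$$

We call $W$ *symmetric* if conjugation by some unitary exchanges $W_0$ and $W_1$. In that case $C$ is its capacity.

**Theorem 2.** *Let $\mathbf X\in\{0,1\}^n$ have any distribution and any quantum side information $R$. Let $\mathbf B$ and $\mathbf Y$ be the outputs of the memoryless channels $W$ and $W^{\mathrm c}$ with input $\mathbf X$. Then*

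$$H(\mathbf X|R\,\mathbf B)\ge H(\mathbf X|R\,\mathbf Y),$$

*with equality if $n=1$ and $R$ is trivial. If $W$ is symmetric, then also*

$$H(\mathbf X|R\,\mathbf Y)\ge\mathbb E_J\,H(\mathbf X|R\,\mathbf X_J),$$

*where $J$ contains each coordinate independently with probability $C$.*

**Proof.** First let $n=1$. Let $(\tau,\Delta)$ be the source describing $(X,R)$, and let $p_x=\Pr(X=x)$. The state of $RB$ is $\tau\otimes\sigma+\Delta\otimes\delta$. Since $I(X;B|R)=H(B|R)-H(B|X)$, we have

$$\ln2\cdot I(X;B|R)=\sum_xp_x\Phi\big(\sigma,(-1)^x\delta\big)-\Phi(\tau\otimes\sigma,\Delta\otimes\delta),$$

because the terms containing $\ln\sigma$ cancel. The state of $RY$ has density $\tau+t\Delta$ with respect to $\nu$, so similarly

$$\ln2\cdot I(X;Y|R)=\sum_xp_x\,\mathbb E\,\varphi\big((-1)^xT\big)-\mathbb E\,\Phi(\tau,T\Delta).\tag{21}$$

The two sums agree by (17). Lemma 3 then gives $I(X;B|R)\le I(X;Y|R)$, with equality for trivial $R$.

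If $W$ is symmetric, then $T$ and $-T$ have the same law by (10), and the sum in (21) equals $C\ln2$. Let $T'$ be an independent bias of $(\tau,\Delta)$. By (17), symmetry, and the moment inequality in (20),

$$\frac{\mathbb E\,\Phi(\tau,T\Delta)}{\ln2}=\sum_kc_k\,\mathbb ET^{2k}\,\mathbb E(T')^{2k}\ge C\big(1-H(X|R)\big).$$

We conclude that

$$I(X;B|R)\le I(X;Y|R)\le C\,H(X|R).\tag{22}$$

The last expression is the conditional information carried by an erasure channel of capacity $C$.

For general $n$, replace the outputs one coordinate at a time. At coordinate $i$, let $R'$ consist of $R$ and the current outputs at all other coordinates. By memorylessness,

$$H(\mathbf X|R'B_i)=H(\mathbf X|R')-I(X_i;B_i|R'),$$

and the same identity holds for the other two channels. Condition on the values of the classical outputs in $R'$ and apply the case $n=1$. This shows that no replacement increases the conditional entropy. ∎

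Thus, for every code, the erasure channel leaves the least uncertainty about the codeword among all symmetric binary-input classical-quantum channels of a given capacity. For classical channels and classical $R$, (22) is the known fact that the erasure channel is more capable than any symmetric channel of equal capacity [15].

## IV. Comparison with the Classical Bounds

We evaluate Theorem 1 on two copies of each of the two sources conjectured in [4] to be extremal for the lower bound. A uniform bit observed through a binary symmetric channel with crossover probability $p$ has

$$H_i=h(p),\qquad4M_i=4p(1-p),$$

and the entropy of the sum is $h(p*p)$. A uniform bit $x$ encoded in the pure state $\sqrt{1-p}\,|0\rangle+(-1)^x\sqrt p\,|1\rangle$ has

$$H_i=1-h(p),\qquad4M_i=1-\frac{2p(1-p)}{1-2p}\ln\frac{1-p}p,$$

and the entropy of the sum is $1-2h(p)+h(p*p)$. For $p=0.11$, both sources have $H_i\approx\frac12$, and we obtain the following values.

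| Source | Entropy of the sum | Bound (4) | Bound (2) |
|---|---|---|---|
| Binary symmetric | 0.713 | 0.720 | 0.750 |
| Pure-state | 0.714 | 0.748 | 0.750 |

The second example also shows the limit of the method. By (18), the right side of (19) describes two classical sources with entropies $H_1$ and $H_2$, so it obeys (1). For small $p$ the pure-state sources violate (1), as observed in [4]. Hence (19) can be strict. Proving the conjectured lower bound along these lines would require an upper bound on the loss from restricting the estimator in Lemma 1, which we do not provide.

## V. Application: Lower Bound on the Blocklength of Classical-Quantum Polar Codes

Hassani, Alishahi and Urbanke [16] showed that polar codes over classical symmetric channels, designed by the union bound, need a blocklength of order at least $(\text{gap to capacity})^{-3.579}$. Their argument rests on (2). With Theorem 1 it carries over to the polar codes of Wilde and Guha [17].

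Let $N=2^m$, let $U_1,\dots,U_N$ be independent uniform bits, and send their polar transform through $N$ copies of $W$. Let

$$H^{(i)}\triangleq H(U_i|U_1,\dots,U_{i-1},\mathbf B),$$

and let $P_i$ be the minimum probability of error in guessing $U_i$ from the same side information. A polar code is specified by an information set $\mathcal A\subseteq\{1,\dots,N\}$, and its rate is $|\mathcal A|/N$.

Call $\mu>0$ *admissible* if some nonzero polynomial $f$, concave on $[0,1]$ and with $f(0)=f(1)=0$, satisfies

$$\frac{f(z^2)+f(2z-z^2)}2\ge2^{-1/\mu}f(z),\qquad0\le z\le1.\tag{23}$$

For $f(z)=z(1-z)$, the left side equals $f(z)(1-f(z))\ge\frac34f(z)$, so $\mu=2.4$ is admissible. The exponent $3.579$ of [16] comes from a computer calculation that verifies concavity and (23) for an iterate of this polynomial under the averaging in (23). In particular, by [16], $\mu=3.57$ is admissible.

**Theorem 3.** *Let $W$ be a binary-input classical-quantum channel with $0<C<1$, and let $\mu$ be admissible. There is a constant $\kappa>0$, depending only on $C$ and $\mu$, such that for every $N=2^m\ge2$ and every $\mathcal A$ with $\sum_{i\in\mathcal A}P_i\le1$,*

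$$C-\frac{|\mathcal A|}N\ge\kappa N^{-1/\mu}-\frac{2\log_2(eN)}N.$$

**Proof.** The numbers $H^{(i)}$ arise from $1-C$ through $m$ polarization steps. Each step turns two independent copies of a source of entropy $z$ into sources of entropies $H(X_1\oplus X_2|B_1B_2)$ and $H(X_2|X_1\oplus X_2,B_1B_2)$. By the chain rule, these equal $z+\varepsilon$ and $z-\varepsilon$ for some $\varepsilon$. Strong subadditivity gives $\varepsilon\ge0$, and Theorem 1 gives $\varepsilon\le z(1-z)$. Concavity and (23) then imply

$$\frac{f(z+\varepsilon)+f(z-\varepsilon)}2\ge2^{-1/\mu}f(z).$$

After $m$ steps, $\frac1N\sum_if(H^{(i)})\ge N^{-1/\mu}f(1-C)$, where $f(1-C)>0$. Since $f(z)$ is at most a constant times $z(1-z)$, there is a $\kappa>0$ with

$$\begin{aligned}\kappa N^{1-1/\mu}&\le\sum_iH^{(i)}\big(1-H^{(i)}\big)\\&\le\sum_{i\notin\mathcal A}\big(1-H^{(i)}\big)+\sum_{i\in\mathcal A}H^{(i)}\\&=NC-|\mathcal A|+2\sum_{i\in\mathcal A}H^{(i)}.\end{aligned}$$

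The equality uses $\sum_i(1-H^{(i)})=NC$. Finally, data processing and Fano's inequality give $H^{(i)}\le h(P_i)$. By concavity of $h$, the last sum is at most $Nh(1/N)\le\log_2(eN)$. ∎

Under this design rule, a gap $\epsilon$ to the symmetric Holevo information therefore requires $N=\Omega(\epsilon^{-3.57})$, whatever the dimension of the channel output.
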